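\documentclass[preprint,3p,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\true}{\textnormal{\textsc{True}}}
\newcommand{\false}{\textnormal{\textsc{False}}}
\DeclareMathOperator{\sepa}{sep}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sign}{sign}
\algrenewcommand\algorithmicrequire{\textbf{Input}:}
\algrenewcommand\algorithmicensure{\textbf{Output}:}

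\begin{document}

\title{Certified simultaneous isotopic approximation of curves\\ with an optimal number of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a subdivision algorithm that computes a simultaneous isotopic approximation of $n$ arbitrary real plane curves of degree at most $d$ and height at most $H$. Singular points, tangencies, and multiple crossings are allowed. The number of boxes and the bit-complexity are polynomial in $n$, $d$, and $\lg H$. Two curves without repeated or common components need $O(d^2\lg(dH))$ boxes, whereas the bound of Burr and Byrd for two smooth transverse curves is $2^{O(d^{34}(d+\lg H))}$. For any number of such curves, with $d\geq9$ and $H$ at least a fixed power of $nd$, the worst-case number of boxes is optimal among all quadtrees that separate the intersection points. The algorithm rests on two predicates that extend the centered form by allowing polynomial multipliers. We also show that the worst case of the subdivision step of Burr and Byrd is $2^{\Theta(d^2\lg H)}$ boxes when $H\geq d$ and $d$ is large.
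\end{abstract}

\maketitle

\section{Introduction}

The algorithm of \citet{PV} approximates a smooth plane curve by splitting a square until one of two interval tests succeeds on every box. \citet[Theorem 38]{BB} added a third test and obtained a certified algorithm for several smooth curves at once, provided that the curves cross transversely and that no point lies on three of them. For two curves of degree at most $d$ and height at most $H$, they bound the number of boxes by $2^{O(d^{34}(d+\lg H))}$ \citep[Theorem 33]{BB}. They give no bound for more than two curves. In this paper, we remove the hypotheses on the curves and replace the exponential number of boxes by an optimal polynomial one.

The problem is as follows. The input consists of nonconstant polynomials $f_1,\dots,f_n\in\ZZ[x,y]$ of degree at most $d$ and a square $R$ with integral corners. The coefficients and the coordinates of the corners are at most $H\geq 2$ in absolute value. The output consists of a rectangle $U\supseteq R$ and piecewise-linear sets $\cA(f_1),\dots,\cA(f_n)$ such that a single ambient isotopy of $U$ takes each real variety $\cV(f_i)\cap U$ to $\cA(f_i)$. We call the input \emph{reduced} if $f_1\cdots f_n$ is squarefree. We set $L=\lg(ndH)$ for reduced input and $L=d+\lg(ndH)$ otherwise. We prove three results.
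\begin{enumerate}
\item Algorithm \ref{alg:full} solves this problem for every input (Theorem \ref{thm:correct}). It runs in polynomial time (Theorem \ref{thm:bit}), and its subdivision has
$$O\left(\min\{n,d^2\}\,n^2d^2L\right)$$
boxes (Theorem \ref{thm:nonadaptive}).
\item Let $S(n,d,H)$ be the number of boxes that the best quadtree needs, in the worst case over reduced inputs, merely to separate the real intersection points. If $n\geq2$, $d\geq 9$, and $H\geq(4nd)^4$, then $S(n,d,H)=\Omega(n^2d^2\lg H)$, and our algorithm uses $O(S(n,d,177H))$ boxes on reduced input (Theorem \ref{thm:optimal}). For any fixed number of curves, both are $\Theta(d^2\lg H)$.
\item The subdivision step of Burr and Byrd produces $2^{O(d^2\lg(dH))}$ boxes, and some inputs force it to produce $2^{\Omega(d^2\lg H)}$ boxes (Theorems \ref{thm:BBupper} and \ref{thm:BBtight}).
\end{enumerate}

The main obstacle is that two curves, or two branches of one curve, can run side by side at an exponentially small distance. A test that excludes one polynomial at a time must then shrink the boxes to about that distance. Our tests instead search an ideal for a polynomial that is nearly constant, or nearly linear, on the box. Their success is governed by the distance to a \emph{finite} set of points, so nearly parallel branches cause no subdivision.

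These results have three limitations. Our predicates are linear programs solved in exact arithmetic, so one test costs far more than an interval evaluation, and we make no claim of practical efficiency. Our upper and lower bounds match only when $H$ is at least a fixed power of $nd$. Finally, although the algorithm is optimal in all three parameters, we determine the order of $S(n,d,H)$ explicitly only up to the factor $\min\{n,d^2\}$.

\subsection{Previous work}

Besides \citet{BB}, the closest work is \citet{LSVY}, which treats smooth curves with simple crossings, and \citet{BCGY}, which extends the Plantinga and Vegter algorithm to singular curves by means of a priori separation bounds. \citet{BGT} showed that the Plantinga and Vegter algorithm needs exponentially many boxes in the worst case, and \citet{CET} showed that it needs polynomially many on average. For the narrower task of isolating the real solutions of two equations with an exact root counter, \citet{EMT} bound the number of subdivision steps by $\widetilde O(d^4+d^3\lg H)$.

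Algorithms based on elimination compute the topology of curves and arrangements in polynomial time, see \citet{BEKS} and \citet{KS}. We do not improve on their running times. Our results concern the size of the subdivision.

We borrow several ideas. Recovering the arcs in a box from their boundary points follows \citet{AMW}, and the use of the multiplicity in the fiber through a critical point follows \citet{CLPPRT}. The description of a radical by means of the Jacobian goes back to \citet{SS} and \citet{EHV}. Our separation estimate adapts the Vandermonde argument of \citet{Mahler}, the shifted quadtrees come from \citet{Chan}, and our examples are built from the polynomials of \citet{Mignotte}.

\subsection{Outline}
Section \ref{sec:background} fixes notation and collects the algebraic facts that we use. Section \ref{sec:algorithm} introduces the predicates and the algorithm, and proves its correctness. Section \ref{sec:complexity} contains the upper bounds, for our algorithm and for that of Burr and Byrd. Section \ref{sec:examples} gives the examples that show these bounds to be optimal.

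\section{Background}\label{sec:background}

We write $\|z\|$ for the maximum norm on $\CC^2$, and we set $|z|_+=\max\{1,\|z\|\}$ and $\Delta(c,r)=\{z\in\CC^2:\|z-c\|\leq r\}$. For a finite set $Y\subseteq\CC^2$ and $z\in Y$, let $\sepa_Y(z)$ be the distance from $z$ to $Y\setminus\{z\}$, which may be infinite. Let $\lg^+=\max\{0,\lg\}$. A \emph{box} of $R$ is a closed square obtained from $R$ by repeated splitting into four, and its \emph{depth} is the number of splittings. The square $\lambda B$ has the same center as $B$ and $\lambda$ times its width. All implied constants are absolute.

\subsection{Predicate details}\label{sec:predicates}

For a polynomial with Taylor expansion $p=\sum_\alpha p_\alpha(X-c)^\alpha$ at $c$, let
$$\|p\|_{c,r}=\sum_\alpha|p_\alpha|r^{|\alpha|},\qquad \|p\|_1=\|p\|_{0,1}.$$
This norm is submultiplicative and bounds $|p|$ on $\Delta(c,r)$. The \emph{centered form} certifies that $p$ has no zero on the cube with center $c$ and half-width $r$ when $\|p-p(c)\|_{c,r}<|p(c)|$. Equivalently, $\|1-ap\|_{c,r}<1$ for some constant $a$. Expanding monomials shows that if $\deg p\leq s$ and $\|z-z'\|\leq1/s$, then
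\begin{equation}\label{eq:lip}
|p(z')-p(z)|\leq\|p\|_1|z|_+^s\left((1+\|z-z'\|)^s-1\right)\leq 2s\,\|p\|_1|z|_+^s\,\|z-z'\|.
\end{equation}

\citet{BB} use three kinds of tests on a box $B$. The test $C_0^{f_i}$ certifies that $f_i$ has no zero on $B$. The tests $C_1^{f_i}$ and $C_1^\times$ certify that $\langle\nabla f_i(u),\nabla f_i(u')\rangle$ and $\nabla f_1(u)\times\nabla f_2(u')$, respectively, have no zero on $B\times B$. Their subdivision step accepts $B$ in three situations: $C_0$ holds for both curves; $C_0$ holds for one and $C_1$ for the other; or $C_1$ holds for both and $C_1^\times$ holds on a neighborhood of $B$. Their complexity analysis uses centered forms and the neighborhood $13B$.

\subsection{Algebraic details}

\begin{lemma}\label{lem:algebra}
Let $f,g\in\CC[x,y]$ be coprime of degree at most $e$, let $I=(f,g)$, and let $J=\nabla f\times\nabla g$.
\begin{enumerate}
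\item The algebra $\CC[x,y]/I$ has dimension at most $e^2$, and each of its elements has a representative of degree at most $2e$.
\item Every $p\in I$ can be written as $af+bg$ with $\deg a,\deg b\leq\deg p+e^2$.
\item $Jp\in I$ if and only if $p$ vanishes on $\cV_\CC(f,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f$ and $g$ are nonconstant. Their homogenizations define a finite subscheme $X\subseteq\mathbb{P}^2$ of length at most $e^2$. By the Koszul resolution, the first cohomology of the ideal sheaf of $X$ vanishes in all degrees at least $\deg f+\deg g-2$. Hence the forms of degree $2e$ restrict onto $H^0(\mathcal{O}_X)$, which has $\CC[x,y]/I$ as a direct factor. This proves (1).

At a point of $X$ at infinity, the homogenizing variable $x_0$ is nilpotent of order at most $e^2$. Thus $x_0^{e^2}$ times the homogenization of $p$ vanishes on $X$, and (2) follows from Max Noether's $AF+BG$ theorem.

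In characteristic zero, the Jacobian of a local Artinian complete intersection is nonzero and is annihilated by the maximal ideal \citep{SS,EL}. So, in the local algebra at a common zero $z$, we have $Jp=p(z)J$ with $J\neq0$. This proves (3).
\end{proof}

The next lemma is a form of Liouville's inequality.

\begin{lemma}\label{lem:liouville}
Let $f,g\in\ZZ[x,y]$ be coprime of degree at most $e$, with $\|f\|_1,\|g\|_1\leq2^\tau$, and let $Y=\cV_\CC(f,g)$. Let $\theta$ be the value, at the $2|Y|$ coordinates of the points of $Y$, of an integer polynomial of degree at most $s$ in each variable. If $\theta^2$ is a nonzero rational number, then
$$|\theta|\geq2^{-4se\tau}\prod_{z\in Y}|z|_+^s.$$
\end{lemma}
\begin{proof}
Assume that $Y\neq\emptyset$. The resultants $\rho_1=\Res_y(f,g)$ and $\rho_2=\Res_x(f,g)$ are nonzero integer polynomials with $\|\rho_j\|_1\leq2^{2e\tau}$. If $\nu$ points of $Y$ have $j$-th coordinate $\alpha$, then the Sylvester matrix has corank at least $\nu$ at $\alpha$. Hence $\prod_{z\in Y}(X-z_j)$ divides $\rho_j$.

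Let $A$ be the product of the leading coefficients of $\rho_1$ and $\rho_2$. The leading coefficient of an integer polynomial times the product of any subfamily of its roots is an algebraic integer. Therefore $A^s\theta$ is an algebraic integer, $A^{2s}\theta^2$ is a nonzero integer, and $|\theta|\geq|A|^{-s}$. Landau's inequality for the Mahler measure gives $|A|\prod_z|z|_+\leq\|\rho_1\|_1\|\rho_2\|_1\leq2^{4e\tau}$.
\end{proof}

We also use standard polynomial-time procedures for rational linear programs \citep{Schrijver}, and for greatest common divisors, real root isolation, comparison of real algebraic numbers, and signs of polynomials at such numbers \citep{BPR}.

\section{Approximating any number of curves}\label{sec:algorithm}

Let $N=nd$. We first replace the input by a squarefree product $F=g_1\cdots g_n$ with the same zeros. For reduced input, $g_i=f_i$. Otherwise, $g_i$ is the product of the distinct nonconstant irreducible factors of $f_i$ in $\ZZ[x,y]$ that do not divide $f_1\cdots f_{i-1}$. The usual bound for factors gives $\|g_i\|_1\leq4^d\|f_i\|_1$, so $\lg\|g_i\|_1=O(L)$ in both cases.

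For $v=(t,1)$, let $\partial_v=t\partial_x+\partial_y$. An irreducible complex factor of $F$ divides $\partial_vF$ only if it defines a line parallel to $v$. We can therefore fix $t\in\{1,\dots,N+1\}$ so that $F$ and $G=\partial_vF$ are coprime. Let $J=\nabla F\times\nabla G$. We call the points of $Z=\cV_\CC(F,G)$ \emph{special}. There are at most $N^2$ of them, and by the product rule,
$$Z=\bigcup_{i\leq j}Z_{ij},\qquad Z_{ii}=\cV_\CC(g_i,\partial_vg_i),\qquad Z_{ij}=\cV_\CC(g_i,g_j)\quad(i<j).$$

\subsection{Two predicates}

Let $k$ be the least positive integer with $2^k\geq10kN^2$, and let $D=(k+3)N^2=O(N^2\lg(2N))$. A \emph{combination} of polynomials $P_1,\dots,P_s$ is a sum $\sum a_iP_i$ in which the $a_i$ are real polynomials of degree at most $D$. In this subsection, we write $(x_1,x_2)$ for $(x,y)$.

\begin{definition}\label{def:tests}
Let $c\in\QQ^2$, let $r>0$ be rational, and let $h\in\ZZ[x,y]$ have degree at most $N$.
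\begin{enumerate}
\item $T_0^h(c,r)=\true$ if some combination $p$ of $F$, $G$, and $h$ satisfies $\|1-p\|_{c,r}<1$. We write $T_0$ when $h=0$.
\item $T_1(c,r)=\true$ if there are real polynomials $p_1,p_2$ of degree at most $D$ such that, for $j=1,2$, the product $Jp_j$ is a combination of $F$ and $G$, and
$$\|\partial_1(x_j-p_j)\|_{c,r}+\|\partial_2(x_j-p_j)\|_{c,r}\leq\tfrac12.$$
\end{enumerate}
\end{definition}

The norms are weighted $\ell^1$-norms of affine functions of the unknown coefficients, so each predicate is a rational linear program. It does not matter if complex unknowns are allowed, since taking real parts of the coefficients preserves the equations and does not increase the norms. Both predicates are analyzed with the following polynomial.

\begin{lemma}\label{lem:bump}
Let $Y$ be a finite set disjoint from $\Delta(c,2r)$, and let $\mu_z$, for $z\in Y$, be positive integers with sum at most $N^2$. There is a polynomial $q$ of degree at most $kN^2$ that vanishes to order at least $\mu_z$ at each $z\in Y$ and satisfies
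$$\|1-q\|_{c,r}\leq\frac19,\qquad\|\partial_1q\|_{c,r}+\|\partial_2q\|_{c,r}\leq\frac1{9r}.$$
\end{lemma}
\begin{proof}
For $z\in Y$, choose $j$ with $|z_j-c_j|>2r$, and let $\ell_z=(x_j-c_j)/(z_j-c_j)$. Then $\ell_z(z)=1$, $\|\ell_z^k\|_{c,r}\leq2^{-k}$, and $\|\partial_j\ell_z^k\|_{c,r}\leq k2^{-k}/r$. Let $q=\prod_z(1-\ell_z^k)^{\mu_z}$ and $\eta=N^22^{-k}\leq1/(10k)$. By submultiplicativity and the product rule, the two quantities in the statement are at most $\exp(\eta)-1$ and $k\eta\exp(\eta)/r$. Since $\exp(1/10)<10/9$, the bounds follow.
\end{proof}

\begin{lemma}\label{lem:T0}
If $T_0^h(c,r)=\true$, then $F$, $G$, and $h$ have no common zero in $\Delta(c,r)$. If $T_0^h(c,r)=\false$, then they have a common zero in $\Delta(c,2r)$.
\end{lemma}
\begin{proof}
The first claim holds because $|1-p|<1$ on $\Delta(c,r)$. For the second, suppose that $Y=\cV_\CC(F,G,h)$ misses $\Delta(c,2r)$. Apply Lemma \ref{lem:bump}, where $\mu_z$ is the length of the local algebra of $(F,G,h)$ at $z$. The $\mu_z$-th power of the maximal ideal is zero in that algebra, so $q\in(F,G,h)$. By Lemma \ref{lem:algebra}(1), there is a polynomial $a$ of degree at most $2N$ with $q-ah\in(F,G)$. This difference has degree at most $kN^2$, so Lemma \ref{lem:algebra}(2) writes it with multipliers of degree at most $D$. Hence $T_0^h(c,r)=\true$.
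\end{proof}

\begin{lemma}\label{lem:T1}
If $T_1(c,r)=\true$, then the map $\Phi=(x_1-p_1,x_2-p_2)$ fixes every special point and has Lipschitz constant at most $\frac12$ on $\Delta(c,r)$. In particular, $\Delta(c,r)$ contains at most one special point. If $T_1(c,r)=\false$, then $\Delta(c,2r)$ contains at least two special points.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:algebra}(3), $p_1$ and $p_2$ vanish on $Z$. The Lipschitz bound follows from the bound on the derivatives and the convexity of $\Delta(c,r)$.

Now suppose that $\Delta(c,2r)$ contains at most one special point. Call it $z$, and let $z=c$ if there is none. Apply Lemma \ref{lem:bump} to $Z\setminus\{z\}$ with all $\mu=1$, and let $p_j=(x_j-z_j)q$. Then $p_j$ vanishes on $Z$. By Lemma \ref{lem:algebra}(2,3), $Jp_j$ lies in $(F,G)$, with multipliers of degree at most $kN^2+2N+N^2\leq D$. Moreover, $x_j-p_j=z_j+(x_j-z_j)(1-q)$ and $\|x_j-z_j\|_{c,r}\leq3r$. The sum in Definition \ref{def:tests}(2) is therefore at most $\frac19+\frac39<\frac12$, and $T_1(c,r)=\true$.
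\end{proof}

\subsection{The subdivision step}

\begin{algorithm}[htb]
\caption{Subdivision step}\label{alg:subdivision}
\begin{algorithmic}[1]
\Require the polynomials $F$ and $G$, and the square $R$
\Ensure a partition of $R$ into empty boxes and marked boxes
\State start a list of pending boxes with $R$
\While{some box is pending}
\State remove a pending box $B$, with center $c$ and width $w$
\If{$T_0(c,w)=\true$} accept $B$ as \emph{empty}
\ElsIf{$T_1(c,4w)=\true$} accept $B$ as \emph{marked}
\Else{} reject $B$ and make its four quarters pending
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:boxes}
Algorithm \ref{alg:subdivision} terminates. A box $B$ with center $c$ and width $w$ has the following properties.
\begin{enumerate}
\item If $B$ is rejected, then $\Delta(c,8w)$ contains two special points.
\item If $B$ is empty, then $2B$ contains no special point.
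\item If $B$ is marked, then $\Delta(c,4w)$ contains exactly one special point $z_B$, and $z_B$ is real. The iterates of $c$ under $\Phi$ converge to $z_B$, and each step at least halves the error. For $h\in\ZZ[x,y]$ of degree at most $N$, we have $h(z_B)=0$ if and only if $T_0^h(c,2w)=\false$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (1) and (2) follow from Lemmas \ref{lem:T1} and \ref{lem:T0}. Since $Z$ is finite, (1) implies termination. For (3), the failure of $T_0(c,w)$ gives a special point $z_B\in\Delta(c,2w)$, and Lemma \ref{lem:T1} shows that it is the only one in $\Delta(c,4w)$. Its complex conjugate is also a special point of that polydisc, so $z_B$ is real. The set $\Delta(z_B,2w)$ contains $c$, lies in $\Delta(c,4w)$, and is mapped by $\Phi$ into $\Delta(z_B,w)$. This gives the convergence. The last claim follows from Lemma \ref{lem:T0} and the uniqueness of $z_B$.
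\end{proof}

\subsection{Curves within a cell}\label{sec:cells}

A finite family of horizontal and vertical lines is \emph{generic} if two conditions hold. First, the restriction of $F$ to each line is nonzero, squarefree, and coprime to the restriction of $G$. Second, $F$ does not vanish where two of the lines meet. The curve $\cV(F)$ crosses generic lines transversely and away from special points.

When a vertical line is added to a generic family of $s$ lines, at most $3N^2+sN$ positions are bad. To see this, write $F=u(x)\widetilde F$ with $\deg u$ maximal. A bad line passes through a zero of $u$, a common zero of the coprime polynomials $\widetilde F$ and $\partial_y\widetilde F$, a special point, or a zero of $F$ on a horizontal line of the family. The horizontal case is symmetric. We can thus find a good position in any interval by testing equally spaced rational candidates with univariate gcds.

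\begin{definition}
A \emph{cell} is a rectangle $Q$, bounded by generic lines, that contains at most one special point. If $Q$ contains a special point $z$, we also require that the chord $\sigma$ of $Q$ through $z$ and parallel to $v$ meets $\cV(F)$ only at $z$. The points of $\cV(F)\cap\partial Q$ are the \emph{boundary points} of $Q$. The components of $(\cV(F)\cap Q)\setminus Z$ are the \emph{arcs} of $Q$.
\end{definition}

Let $\xi=x-ty$. The level sets of $\xi$ are parallel to $v$. Each of them that meets $Q$ enters through the \emph{lower chain}, formed by the left and bottom sides, and leaves through the \emph{upper chain}, formed by the top and right sides.

\begin{lemma}\label{lem:sweep}
Each arc of a cell $Q$ joins a boundary point either to another boundary point or to the special point $z$ of $Q$. The ends of all arcs can be computed from the signs of $G$, $\partial_xF$, and $\partial_yF$ at the boundary points, together with the order of the values of $\xi$ at the boundary points and at $z$.
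\end{lemma}
\begin{proof}
The set $(\cV(F)\cap Q)\setminus Z$ is a one-dimensional manifold, closed in $Q\setminus Z$, whose boundary consists of the boundary points. The derivative of $\xi$ along its tangent vector $(\partial_yF,-\partial_xF)$ is $G\neq0$. Hence $\xi$ is strictly monotone on each arc, and no arc is a loop. An end of an arc is either a boundary point or tends to $z$. By monotonicity, at most one end tends to $z$.

Orient each arc by increasing $\xi$. An arc starts at a boundary point exactly when $\sign(G)\,(\partial_yF,-\partial_xF)$ points into $Q$ there. Otherwise, it ends there. Process the boundary points by increasing $\xi$, and keep a list of the arcs that meet the current level set, ordered in the direction $v$. The arcs are disjoint graphs over intervals of values of $\xi$, so their relative order never changes. An arc that starts or ends on the upper chain is last in the list at that moment, and one that starts or ends on the lower chain is first. This determines every update. Two boundary points with the same value of $\xi$ lie on different chains and different arcs, so they may be processed in either order.

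If $Q$ contains $z$, we stop at $\xi(z)$. Since $\sigma$ meets $\cV(F)$ only at $z$, every arc left in the list ends at $z$. We then treat the other side of $\sigma$ in the same way, by decreasing $\xi$.
\end{proof}

We next draw the arcs. Suppose that each boundary point $a$ has been replaced by a rational point $\widehat a\in\partial Q$, with the cyclic order unchanged. Rescale so that $Q=[-1,1]^2$. The map
$$\kappa(x,y)=\frac{(x,y)}{2+x^2+y^2}$$
moves $\partial Q$ radially onto a strictly convex curve $K$ inside $Q$. Indeed, the top side goes to an arc of the ellipse $x^2+3y^2=y$, and the images of the four sides have common tangents where they meet.

We draw an arc from $a$ to $b$ as the polygonal path $\widehat a,\kappa(\widehat a),\kappa(\widehat b),\widehat b$. The ends of disjoint arcs do not interleave on $\partial Q$. Therefore these paths are disjoint, and they cut the inside of $K$ into convex faces.

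Suppose that $Q$ contains a special point $z$. The boundary points divide $\partial Q$ into gaps, and the position of $\xi(z)$ tells us which gaps contain the ends of $\sigma$. No arc between two boundary points separates the ends of $\sigma$ from each other or from a boundary point that is joined to $z$. Hence the images in $K$ of these gaps and of these boundary points all border one face. We choose a rational point $\widehat z$ in the interior of this face, and we draw an arc from $a$ to $z$ as the path $\widehat a,\kappa(\widehat a),\widehat z$. By convexity, these paths meet the rest of the drawing, and each other, only at $\widehat z$.

\subsection{Topological correctness}

\begin{algorithm}[htb]
\caption{Simultaneous approximation of arbitrary curves}\label{alg:full}
\begin{algorithmic}[1]
\Require nonconstant polynomials $f_1,\dots,f_n\in\ZZ[x,y]$ and a square $R$ with integral corners
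\Ensure a rectangle $U\supseteq R$ and approximations $\cA(f_1),\dots,\cA(f_n)$
\State Compute $F$, $v$, and $G$, and run Algorithm \ref{alg:subdivision}. Let $w_0$ be the least width of an accepted box.
\State Move each line that supports a side of an accepted box by less than $w_0/4$, so that the family becomes generic. Move the four lines of $\partial R$ outward. Each accepted box $B$ becomes a rectangle $Q_B\subseteq2B$, and these tile a rectangle $U\supseteq R$.
\State For each marked $B$ with $z_B\in Q_B$, find the least $m$ with $\partial_v^mF(z_B)\neq0$. Approximate $z_B$ until four further generic lines can be placed around it, bounding a rectangle in the interior of $Q_B$ on which the centered form certifies $\partial_v^mF\neq0$. Cut $Q_B$ along these lines into nine rectangles.
\State On each edge of the resulting partition, isolate the zeros $a$ of $F$ and choose interior rational points $\widehat a$ in the same order.
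\State In each rectangle, compute the arcs by Lemma \ref{lem:sweep} and draw them.
\State Let $\cA(f_i)$ consist of the drawings of the arcs that have a boundary point on $\cV(f_i)$, together with the points $\widehat z$ for which $f_i(z)=0$.
\end{algorithmic}
\end{algorithm}

In Algorithm \ref{alg:full}, an \emph{edge} is a segment of a side between two consecutive corners of rectangles. All approximations of $z_B$, and all zero tests at $z_B$, use Proposition \ref{prop:boxes}(3). They require no further subdivision, and Step 3 adds at most $8N^2$ rectangles.

\begin{theorem}\label{thm:correct}
For all nonconstant $f_1,\dots,f_n\in\ZZ[x,y]$, Algorithm \ref{alg:full} terminates. There is an ambient isotopy of $U$ that preserves every rectangle of the partition and takes $\cV(f_i)\cap U$ to $\cA(f_i)$ for all $i$ simultaneously.
\end{theorem}
\begin{proof}
We first check that all rectangles are cells. By Proposition \ref{prop:boxes}, $Q_B$ contains no special point other than $z_B$, and by genericity $z_B\notin\partial Q_B$. The integer $m\leq N$ in Step 3 exists because $\cV(F)$ contains no line parallel to $v$. The centered form succeeds on every sufficiently small square around $z_B$. In the central rectangle, Taylor's theorem gives
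$$F(z_B+sv)=\partial_v^mF(z_B+s'v)\,\frac{s^m}{m!}$$
for some $s'$ between $0$ and $s$. This is nonzero for $s\neq0$, so the central rectangle is a cell. The other eight contain no special point. In particular, no boundary point has the same value of $\xi$ as the special point of its cell, so the comparisons in Step 5 terminate.

We now construct a homeomorphism $\psi$ of $U$. On each edge, let $\psi$ be an increasing homeomorphism that sends each zero $a$ of $F$ to $\widehat a$. Fix a cell $Q$. Suppose that it contains a special point $z$, and let $u$ and $u'$ be the ends of $\sigma$. The path
$$\psi(u),\ \kappa(\psi(u)),\ \widehat z,\ \kappa(\psi(u')),\ \psi(u')$$
is simple and meets the drawing only at $\widehat z$. We extend $\psi$ by mapping $\sigma$ onto this path, with $\psi(z)=\widehat z$. This cuts the source and the target into two discs whose boundaries correspond under $\psi$. If $Q$ has no special point, we start from the single disc $Q$.

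We then add the arcs one at a time. A boundary point $a$ of the next arc lies on the boundary of exactly one of the current discs, so the arc is a crosscut of that disc. For the same reason, its drawing is a crosscut of the corresponding disc, and the ends of the two crosscuts correspond under $\psi$. Mapping the arc onto its drawing splits both discs into two discs with corresponding boundaries. After the last arc, the Schoenflies theorem extends $\psi$ over every disc. Thus $\psi$ preserves each cell, sends each arc to its drawing, and sends each real special point $z\in U$ to $\widehat z$.

The gradient of $F$ does not vanish on an arc. Hence exactly one irreducible factor of $F$ vanishes at each point of the arc, and by connectedness it is the same factor throughout. So $f_i$ vanishes either on the whole arc or nowhere on it. Step 6 therefore gives $\psi(\cV(f_i)\cap U)=\cA(f_i)$.

Finally, interpolate linearly from the identity to $\psi$ on each edge, and extend this isotopy to each cell by coning from its center. Its final map differs from $\psi$ by a homeomorphism that fixes every edge pointwise. The Alexander trick, applied in each cell, completes the isotopy.
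\end{proof}

\begin{remark}
Cutting cells along further generic lines produces cells, so the Hausdorff distance between $\cV(f_i)\cap U$ and $\cA(f_i)$ can be made as small as desired. To obtain the topology inside $R$ itself, one adds the four lines of $\partial R$ to the input.
\end{remark}

\section{Complexity analysis}\label{sec:complexity}

Algorithm \ref{alg:subdivision} accepts $1+3\nu$ boxes if it rejects $\nu$ boxes, so it suffices to count rejected boxes. At each depth, at most $17^2$ boxes have a given point $z$ in $\Delta(c,8w)$. Since $R$ has width at most $2H$, we obtain, for every $\delta>0$,
\begin{equation}\label{eq:charge}
\#\{B: z\in\Delta(c,8w)\text{ and }16w\geq\delta\}=O\left(L+\lg^+(1/\delta)\right).
\end{equation}

\subsection{Separation of special points}

\begin{proposition}\label{prop:sep}
Let $f,g\in\ZZ[x,y]$ be coprime of degree at most $e$, with $\|f\|_1,\|g\|_1\leq2^\tau$, and let $Y=\cV_\CC(f,g)$. Then
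$$\sum_{z\in Y}\lg^+\frac1{\sepa_Y(z)}=O\left(e^2(\tau+\lg(2e))\right).$$
\end{proposition}
\begin{proof}
Assume that $|Y|\geq2$, and let $s=2e$. By Lemma \ref{lem:algebra}(1), polynomials of degree at most $s$ take arbitrary values on $Y$. Hence there are $|Y|$ monomials of degree at most $s$ whose values form a nonsingular matrix, with rows indexed by $Y$. Let $\theta$ be its determinant. Galois conjugation permutes the rows, so $\theta^2\in\QQ$, and Lemma \ref{lem:liouville} applies.

Let $Y'$ be the set of $z\in Y$ with $\sepa_Y(z)\leq1/s$. Order the unordered pairs of points by distance, breaking ties in a fixed way. Draw an arrow from each $z\in Y'$ to the other point of the first pair that contains $z$. The pairs do not increase along a path of arrows, so every cycle has length two. Let $Y''$ be obtained from $Y'$ by deleting one point of each cycle. The two points of a cycle have the same separation, so
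$$\sum_{z\in Y'}\lg\frac1{\sepa_Y(z)}\leq2\sum_{z\in Y''}\lg\frac1{\sepa_Y(z)}.$$

From the row of each $z\in Y''$, subtract the original row of the point at the head of its arrow. These arrows contain no cycle, so the determinant is unchanged. By \eqref{eq:lip} and Hadamard's inequality,
$$|\theta|\leq|Y|^{|Y|/2}\prod_{z\in Y}|z|_+^s\prod_{z\in Y''}2s\sepa_Y(z).$$
Comparing with Lemma \ref{lem:liouville}, and using $|Y|\leq e^2$, we obtain
$$\sum_{z\in Y''}\lg\frac1{\sepa_Y(z)}\leq8e^2\tau+e^2\lg e+e^2\lg(4e).$$
Each point outside $Y'$ contributes at most $\lg s$ to the sum in the statement.
\end{proof}

\subsection{Adaptive bounds}

A \emph{vertex} is a real point at which two of the $g_i$ vanish. For reduced input, the vertices are the intersection points of the curves. For a square $R'$, let $\opt(R')$ be the least number of boxes in a quadtree subdivision of $R'$ in which every box contains at most one vertex. The output of Algorithm \ref{alg:subdivision} is such a subdivision, and so is the output of the subdivision step of \citet[Corollary 10]{BB} for two curves. We first show that the special points other than the vertices have a small total cost.

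\begin{lemma}\label{lem:nonvertex}
Let $M$ be the number of boxes $B$ of $R$ such that $16B$ contains two vertices. Algorithm \ref{alg:subdivision} rejects at most $M+O(n^2d^2L)$ boxes.
\end{lemma}
\begin{proof}
For a special point $z$ that is not a vertex, let $\delta(z)=\|z-\overline z\|$ if $z$ is not real, and $\delta(z)=\sepa_Z(z)$ if $z$ is real. Consider a rejected box that is not counted by $M$. By Proposition \ref{prop:boxes}(1), $\Delta(c,8w)$ contains two special points, one of which, $z$, is not a vertex. The polydisc also contains $\overline z$, so $16w\geq\delta(z)$. By \eqref{eq:charge} and $|Z|\leq n^2d^2$, it suffices to prove that
$$\sum_z\lg^+(1/\delta(z))=O(n^2d^2L).$$

Each set $Z_{ij}$ is defined by two coprime polynomials of degree at most $d$ and norm $2^{O(L)}$. Proposition \ref{prop:sep} therefore gives
\begin{equation}\label{eq:pairs}
\sum_{i\leq j}\sum_{z\in Z_{ij}}\lg^+\frac1{\sepa_{Z_{ij}}(z)}=O(n^2d^2L).
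\end{equation}
If $z\in Z_{ij}$ is not real, then $\overline z\in Z_{ij}$, so these points are covered by \eqref{eq:pairs}.

A real special point $z$ that is not a vertex lies on exactly one curve $\cV(g_i)$, and it belongs to $Z_{ii}$. If a nearest special point $z'$ also belongs to $Z_{ii}$, then $z$ is covered by \eqref{eq:pairs}. Otherwise, $g_j(z')=0$ for some $j\neq i$. In this case, \eqref{eq:lip} gives
$$\delta(z)\geq\frac{\beta_j(z)}{2d},\qquad\text{where }\ \beta_j(z)=\frac{|g_j(z)|}{\|g_j\|_1|z|_+^d}\in(0,1].$$
For fixed $i\neq j$, let $Y$ be the set of all points of $Z_{ii}$ at which $g_j\neq0$. This set is stable under Galois conjugation, so $\theta=\prod_{z\in Y}g_j(z)$ is a nonzero rational number. Lemma \ref{lem:liouville}, applied to $g_i$ and $\partial_vg_i$ with $e=s=d$, gives $\sum_{z\in Y}\lg(1/\beta_j(z))=O(d^2L)$. Summing over $i$ and $j$ finishes the proof.
\end{proof}

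To compare $M$ with an optimal quadtree, we use three shifted copies of one square. Write $R=o+[0,W]^2$, and let
$$R_j=o+[(32j-72)W,\,(32j+24)W]^2,\qquad j=0,1,2.$$
The corners of these squares are integral and at most $177H$ in absolute value.

\begin{theorem}\label{thm:adaptive}
The number of boxes produced by Algorithm \ref{alg:subdivision} is
$$O\left(\opt(R_0)+\opt(R_1)+\opt(R_2)+n^2d^2L\right).$$
\end{theorem}
\begin{proof}
Let $B$ be a box of depth $\ell$ and width $w$ that is counted by $M$. The square $16B$ lies in all three $R_j$. Their grids of depth $\ell$ have spacing $96w$, and their offsets are $32w\cdot2^\ell j$. Since $2^\ell$ is invertible modulo $3$, the three grids together form a grid of spacing $32w$ in which each line belongs to exactly one of them.

The square $16B$ meets at most one horizontal line and one vertical line of this grid. Hence, for some $j$, it lies in a single box $B'$ of $R_j$ of depth $\ell$. The box $B'$ contains two vertices, so it is split in every subdivision that competes for $\opt(R_j)$. At most $96^2$ boxes $B$ give the same $B'$. Thus $M\leq96^2\sum_j\opt(R_j)$, and Lemma \ref{lem:nonvertex} applies.
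\end{proof}

\subsection{Nonadaptive bounds}

\begin{theorem}\label{thm:nonadaptive}
Algorithm \ref{alg:subdivision} produces $O(\min\{n,d^2\}\,n^2d^2L)$ boxes, each of depth $O(d^2L)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:boxes}(1) and \eqref{eq:charge}, the number of rejected boxes is
$$O\Big(\sum_{z\in Z}\big(L+\lg^+(1/\sepa_Z(z))\big)\Big).$$
Proposition \ref{prop:sep}, applied to $F$ and $G$ with $e=N$ and $\tau=O(nL)$, bounds this by $O(n^3d^2L)$.

On the other hand, any two special points lie in $\cV_\CC(P,\partial_vP)$, where $P$ is a product of at most four of the $g_i$. The polynomials $P$ and $\partial_vP$ are coprime. By Proposition \ref{prop:sep}, the two points are at least $2^{-O(d^2L)}$ apart. This gives the bound on the depth. Since $|Z|\leq n^2d^2$, it also gives the bound $O(n^2d^4L)$ on the number of boxes.
\end{proof}

\subsection{Bit-complexity}

\begin{theorem}\label{thm:bit}
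The bit-complexity of Algorithm \ref{alg:full} is polynomial in $n$, $d$, and $\lg H$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:nonadaptive}, there are polynomially many boxes, and their centers and widths have polynomial bit-size. Each predicate is a linear program with $O(D^2)$ variables and constraints and with entries of polynomial bit-size. It is solved in polynomial time, and the resulting map $\Phi$ has polynomial bit-size. Rounding errors below $w$ keep the iterates of $\Phi$ in $\Delta(z_B,2w)$. Hence we obtain $z_B$ to any polynomial number of bits in polynomial time.

The algorithm needs $z_B$ only accurately enough to separate the following nonzero numbers from zero: the distances from $z_B$ to the moved lines, the value $\partial_v^mF(z_B)$, and the differences $\xi(z_B)-\xi(a)$ for boundary points $a$. These are algebraic numbers of polynomial degree and logarithmic height, so polynomially many bits suffice by Liouville's inequality. By \eqref{eq:lip} and its analogue for the centered form, the rectangles in Step 3 can then be chosen with corners of polynomial bit-size. Each generic line is found among polynomially many candidates.

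For $\widehat z$, we may take the centroid of three rational points of $K$ in the image of a gap that contains an end of $\sigma$. All remaining operations are evaluations of $\kappa$ or univariate operations listed at the end of Section \ref{sec:background}.
\end{proof}

\subsection{The subdivision step of Burr and Byrd}

We now return to the tests of Section \ref{sec:predicates}. We use the following special case of \citet[Theorem 1]{JPT}. Let $e$ be even and $H'\geq\max\{H,12\}$. If $p\in\ZZ[x,y]$ has degree at most $e$, has coefficients at most $H'$ in absolute value, and is positive on $R$, then
\begin{equation}\label{eq:JPT}
\min_Rp\geq(8H'e^2)^{-8e^2}.
\end{equation}

\begin{theorem}\label{thm:BBupper}
Suppose that $\cV(f_1)$ and $\cV(f_2)$ are nonsingular in $R$ and meet transversely in $R$. With centered forms and the neighborhood $13B$, the subdivision step of Burr and Byrd produces $2^{O(d^2\lg(dH))}$ boxes. For any number of such curves, the same bound holds for the balanced common refinement of the subdivisions of all pairs.
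\end{theorem}
\begin{proof}
The three polynomials
$$f_1^2+\langle\nabla f_1,\nabla f_1\rangle,\qquad f_2^2+\langle\nabla f_2,\nabla f_2\rangle,\qquad f_1^2+f_2^2+(\nabla f_1\times\nabla f_2)^2$$
are positive on $R$. They have degree at most $4d$ and coefficients bounded by $(dH)^{O(1)}$. By \eqref{eq:JPT}, they are at least $3\eta$ on $R$, for some $\eta=2^{-O(d^2\lg(dH))}\leq1$.

Let $c$ be the center of a box of width $w$. If $f_i(c)^2<\eta$, then $\langle\nabla f_i(c),\nabla f_i(c)\rangle\geq\eta$. If this happens for both $i$, then also $|\nabla f_1(c)\times\nabla f_2(c)|\geq\eta$. So, for one of the acceptance rules, every polynomial $P$ that the rule tests has absolute value at least $\eta$ at its center $c'$, which is $c$ or $(c,c)$.

Each such $P$ has degree at most $2d$ and $\|P\|_1\leq(dH)^{O(1)}$. For $r\leq1$, we have
$$\|P-P(c')\|_{c',r}\leq r\|P\|_1(H+1)^{2d}.$$
The half-width $r$ is at most $13w/2$. Hence every box of width at most some $w_*=2^{-O(d^2\lg(dH))}$ is accepted, and no box narrower than $w_*/2$ is created. Common refinement and balancing do not decrease the least width, so there are at most $(4H/w_*)^2$ boxes.
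\end{proof}

Like the bound of Burr and Byrd, Theorem \ref{thm:BBupper} does not cover the additional subdivisions that their full algorithm performs after this step.

\section{Examples}\label{sec:examples}

Throughout this section, $R=[0,1]^2$ and $d\geq9$. We use the following observation in the first two examples. If $b$ is odd and $0<\alpha<1$ is an integer multiple of $1/b$, then $\alpha$ is at distance at least $2^{-\ell}/b$ from every multiple of $2^{-\ell}$.

\begin{example}\label{ex:two}\normalfont
Let $a\geq5$ be odd, and let
$$f_1=y-x^d,\qquad f_2=f_1+y^d-(ax-1)^2.$$
Both curves are smooth in $R$, since $\partial_yf_i\geq1$ there. The input is reduced. Indeed, $f_1$ is irreducible and does not divide $f_2$, and a repeated factor of $f_2$ would divide both $\partial_xf_2\in\ZZ[x]$ and $\partial_yf_2\in\ZZ[y]$.

On $\cV(f_1)\cap R$, the equation $f_2=0$ becomes $x^{d^2/2}=|ax-1|$. By monotonicity on $[0,1/a]$ and convexity on $[1/a,1]$, it has exactly two solutions. They are simple and lie in $(0,2/a)$, so the curves cross transversely at two interior points of $R$.

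Since $2/a\leq a^{-1/2}$ and $d(2/a)^{d-1}\leq1$, both points are within $a^{-d^2/4}$ of $(a^{-1},a^{-d})$. When $2^\ell<a^{d^2/4-d}$, the observation shows that the box of depth $\ell$ containing $(a^{-1},a^{-d})$ contains both. Hence $\opt(R)=\Omega(d^2\lg a)$, and the height is $a^2$.
\end{example}

\begin{example}\label{ex:many}\normalfont
Let $n\geq3$, $r=\lfloor(n+1)/4\rfloor$, and $e=d-1$. Let $a\geq n^4$ be a power of $3$. Consider the $4r-1\leq n$ polynomials
$$ax-i,\qquad y-jx^e,\qquad y+y^e+x^e(ax-l),$$
where $1\leq i,j\leq r$ and $2\leq l\leq2r$. Their degree is at most $d$ and their height is $a$. The input is reduced. The polynomials of the first two kinds are irreducible and divide none of the others. Those of the third kind are squarefree, as in Example \ref{ex:two}, and any two of them differ by a multiple of $x^e$.

Fix $i$ and $j$, and let $y_0=j(i/a)^e\leq a^{-e/2}$. The point $P_{ij}=(i/a,y_0)$ is a vertex. On the line $x=i/a$, the polynomial with $l=i+j$ equals $y+y^e-y_0$. Its positive root $y_1$ gives a second vertex $(i/a,y_1)$, with $0<y_0-y_1<a^{-e^2/2}$.

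Suppose that $a^e<2^\ell\leq a^{e^2/2-e}$. By the observation, the box of depth $\ell$ containing $P_{ij}$ also contains the second vertex, so it must be split. The $r^2$ points $P_{ij}$ are at least $a^{-e}$ apart, so these boxes are distinct. Since $e\geq8$, there are at least $\frac14e^2\lg a-1$ such depths. Hence $\opt(R)=\Omega(n^2d^2\lg a)$.
\end{example}

Let $S(n,d,H)$ be the maximum of $\opt$ over all reduced inputs with at most $n$ curves, degree at most $d$, and coefficients and corners bounded by $H$.

\begin{theorem}\label{thm:optimal}
Let $n\geq2$, $d\geq9$, and $H\geq(4nd)^4$. Then $S(n,d,H)=\Omega(n^2d^2\lg H)$, and Algorithm \ref{alg:subdivision} produces $O(S(n,d,177H))$ boxes on every reduced input with these parameters. If $n$ or $d$ is bounded, then $S(n,d,H)$ and the worst-case number of boxes on reduced input are both $\Theta(n^2d^2\lg H)$.
\end{theorem}
\begin{proof}
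For the lower bound, use Example \ref{ex:two} when $n=2$, with the largest odd $a\leq\sqrt H$. When $n\geq3$, use Example \ref{ex:many}, with the largest power of $3$ that is at most $H$. In both cases, $\lg a=\Omega(\lg H)$.

Since $L=O(\lg H)$, the term $n^2d^2L$ in Theorem \ref{thm:adaptive} is $O(S(n,d,H))$. Each of the other three terms is at most $S(n,d,177H)$. The last claim follows from Theorem \ref{thm:nonadaptive}, because every box produced by Algorithm \ref{alg:subdivision} contains at most one vertex.
\end{proof}

The last example shows that the tests of Burr and Byrd can require exponentially many boxes even when the curves are disjoint.

\begin{example}\label{ex:BB}\normalfont
Let $a\geq4$ be a power of $2$, and let
$$f_1=y-x^d,\qquad f_2=f_1+y^d+(ax-1)^4.$$
The height is $a^4$. Both curves are smooth in $R$, and they are disjoint there because $f_2>0$ on $\cV(f_1)\cap R$.

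Let $s=\lfloor d(d-1)/8\rfloor\geq d$ and $w=a^{-2s}$. The interval $[a^{-1},a^{-1}+a^{-s-1}]$ consists of $a^{s-1}$ dyadic intervals $[x_0,x_0+w]$. Fix one of them, let $y_0=x_0^d$, and let $B$ be a box of width $w$ over this interval that contains $(x_0,y_0)$. On the interval, we have $0\leq ax-1\leq a^{-s}$ and $a^{-1}\leq x\leq a^{-1/2}$. In particular, $y_0^{d-1}\leq a^{-4s}$.

Both curves meet $B$. Indeed, $f_1(x_0,y_0)=0$ and $f_2(x_0,y_0)>0$, while
$$f_2(x_0+w,y_0)\leq-da^{1-d}w+2a^{-4s}<0.$$

The two polynomials also have parallel gradients in $B$. Let $x'=x_0+w$. The vector $\nabla f_2(x',y_0)$ is parallel to $(-\lambda,1)$, where
$$\lambda=\frac{d(x')^{d-1}-4a(ax'-1)^3}{1+dy_0^{d-1}}.$$
Since $s\geq d$, we have
$$0\leq d(x')^{d-1}-\lambda\leq4a^{1-3s}+d^2a^{-4s}\leq2a^{2-d}w\leq d(x')^{d-1}-dx_0^{d-1}.$$
Therefore $\lambda=dx^{d-1}$ for some $x\in[x_0,x']$, and $\nabla f_1(x,y_0)=(-\lambda,1)$.

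It follows that $C_0^{f_1}$, $C_0^{f_2}$, and $C_1^\times$ all fail on $B$ and on every region containing $B$, under any correct implementation. The subdivision step of Burr and Byrd thus produces at least $a^{s-1}$ boxes.
\end{example}

\begin{theorem}\label{thm:BBtight}
For $d\geq9$ and $H\geq256$, there are two curves, nonsingular and disjoint in $R$, on which every correct implementation of the subdivision step of Burr and Byrd produces at least $H^{d^2/100}$ boxes. If also $H\geq d$, then the worst case of the implementation in Theorem \ref{thm:BBupper} is $2^{\Theta(d^2\lg H)}$ boxes.
\end{theorem}
\begin{proof}
In Example \ref{ex:BB}, take the largest power of $2$ with $a^4\leq H$. Then $a\geq H^{1/8}$ and $s-1\geq d^2/12$, which gives the lower bound. The upper bound is Theorem \ref{thm:BBupper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alberti et~al.(2008)]{AMW}
L.~Alberti, B.~Mourrain, and J.~Wintz. Topology and arrangement computation of semi-algebraic planar curves. \emph{Comput. Aided Geom. Design}, 25:631--651, 2008.

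\bibitem[Basu et~al.(2006)]{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem[Berberich et~al.(2013)]{BEKS}
E.~Berberich, P.~Emeliyanenko, A.~Kobel, and M.~Sagraloff. Exact symbolic-numeric computation of planar algebraic curves. \emph{Theoret. Comput. Sci.}, 491:1--32, 2013.

\bibitem[Burr and Byrd(2023)]{BB}
M.~Burr and M.~Byrd. Certified simultaneous isotopic approximation of curves via subdivision. arXiv:2302.04908, 2023.

\bibitem[Burr et~al.(2012)]{BCGY}
M.~Burr, S.~W. Choi, B.~Galehouse, and C.~Yap. Complete subdivision algorithms, II: Isotopic meshing of singular algebraic curves. \emph{J. Symbolic Comput.}, 47:131--152, 2012.

\bibitem[Burr et~al.(2020)]{BGT}
M.~Burr, S.~Gao, and E.~Tsigaridas. The complexity of subdivision for diameter-distance tests. \emph{J. Symbolic Comput.}, 101:1--27, 2020.

\bibitem[Chan(1998)]{Chan}
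T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput. Geom.}, 20:359--373, 1998.

\bibitem[Cheng et~al.(2010)]{CLPPRT}
J.~Cheng, S.~Lazard, L.~Pe\~naranda, M.~Pouget, F.~Rouillier, and E.~Tsigaridas. On the topology of real algebraic plane curves. \emph{Math. Comput. Sci.}, 4:113--137, 2010.

\bibitem[Cucker et~al.(2022)]{CET}
F.~Cucker, A.~A. Erg\"ur, and J.~Tonelli-Cueto. On the complexity of the Plantinga--Vegter algorithm. \emph{Discrete Comput. Geom.}, 68:664--708, 2022.

\bibitem[Eisenbud and Levine(1977)]{EL}
D.~Eisenbud and H.~I. Levine. An algebraic formula for the degree of a $C^\infty$ map germ. \emph{Ann. of Math.}, 106:19--44, 1977.

\bibitem[Eisenbud et~al.(1992)]{EHV}
D.~Eisenbud, C.~Huneke, and W.~Vasconcelos. Direct methods for primary decomposition. \emph{Invent. Math.}, 110:207--235, 1992.

\bibitem[Emiris et~al.(2010)]{EMT}
I.~Z. Emiris, B.~Mourrain, and E.~Tsigaridas. The DMM bound: multivariate (aggregate) separation bounds. In \emph{Proc. ISSAC}, pages 243--250, 2010.

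\bibitem[Jeronimo et~al.(2013)]{JPT}
G.~Jeronimo, D.~Perrucci, and E.~Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. \emph{SIAM J. Optim.}, 23:241--255, 2013. Numbering as in arXiv:1112.0544.

\bibitem[Kobel and Sagraloff(2015)]{KS}
A.~Kobel and M.~Sagraloff. On the complexity of computing with planar algebraic curves. \emph{J. Complexity}, 31:206--236, 2015.

\bibitem[Lien et~al.(2014)]{LSVY}
J.-M. Lien, V.~Sharma, G.~Vegter, and C.~Yap. Isotopic arrangement of simple curves: an exact numerical approach based on subdivision. In \emph{Mathematical Software -- ICMS 2014}. Springer, 2014.

\bibitem[Mahler(1964)]{Mahler}
K.~Mahler. An inequality for the discriminant of a polynomial. \emph{Michigan Math. J.}, 11:257--262, 1964.

\bibitem[Mignotte(1982)]{Mignotte}
M.~Mignotte. Some useful bounds. In \emph{Computer Algebra: Symbolic and Algebraic Computation}, pages 259--263. Springer, 1982.

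\bibitem[Plantinga and Vegter(2004)]{PV}
S.~Plantinga and G.~Vegter. Isotopic approximation of implicit curves and surfaces. In \emph{Proc. Symposium on Geometry Processing}, pages 245--254, 2004.

\bibitem[Scheja and Storch(1975)]{SS}
G.~Scheja and U.~Storch. \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten. \emph{J. Reine Angew. Math.}, 278/279:174--190, 1975.

\bibitem[Schrijver(1986)]{Schrijver}
A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
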